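\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{explanation}{Explanation}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\unifN}{\mathrm{unif}(\mathcal N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uhr}{{\restriction}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}[1]{\mbox{}\hfill$\square_{#1}$\par\medskip}

\begin{document}

\title[Changing the Uniformity of Measure]
{Changing the Uniformity of Lebesgue Measure
Without Finitely Additive Measures}
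\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mildenberger and Shelah that the
uniformity of Lebesgue measure can drop between models
$V_1[G]\subseteq V_2[G]$ with the same $\omega$-sequences and the same
cofinalities. We iterate partial random forcing, with infinitely many
interchangeable copies of each iterand. A counting argument about finitely
many copies of one condition then replaces the finitely additive measures of
the original proof.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In \cite{Mi}, Mildenberger lowered cardinal characteristics by passing to a
larger model with the same reals and cardinals, at the price of changing a
cofinality. Mildenberger and Shelah \cite{MS} showed that for several
characteristics the cofinalities can be kept too. Their main theorem,
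\cite[Theorem~2.1]{MS}, concerns $\unifN$, the least size of a non-null set of
reals. It starts from models $V_1\subseteq V_2$ with the same
$\omega$-sequences and a set $C\in V_2$, $C\subseteq\mu$, that is not covered
by any set of size less than $\lambda$ in $V_1$. It provides a c.c.c.\ forcing
such that $\unifN\geq\lambda$ in $V_1[G]$ and $\unifN\leq|C|$ in $V_2[G]$.

The difficult part is the lower bound in $V_1[G]$. In \cite{MS} it is reduced
to the statement that certain intersections of Cohen-generic trees contain no
perfect tree. That statement is proved in \cite[Sections~3--5]{MS} by means of
names for finitely additive measures, blueprints, and a L\"owenheim--Skolem
argument comparing iterations of several lengths. The technique comes from
Shelah's papers \cite{Sh592,Sh619}. The subject of \cite{Sh619} is pursued in
\cite{KS1,KS2}, and a general theory of iterations with finitely additive
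measures is developed in \cite{CMU}. We know of no earlier proof of the
theorem that avoids this technique.

\smallskip

Here we prove the lower bound directly, using only the Lebesgue density
theorem and the inequalities of Markov and Chebyshev. The new step is to place
infinitely many copies of each partial random forcing side by side. This
yields automorphisms that move the \emph{random} coordinates. With them,
finitely many copies of a putative counterexample give a contradiction on a
single finite interval. So we need no limits of sequences of conditions, no
statement about perfect trees, and no complete suborders other than initial
segments.

Much of the setting is taken from \cite{MS} and \cite{Sh619}: Cohen reals are
attached to small sets, they are withheld from the random reals whose labels
lie in these sets, and automorphisms are used to copy conditions. The argument
for the upper bound is theirs too, and an arrangement in $\omega_1$ blocks
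occurs in \cite[Section~6]{MS}. Our Lemma~\ref{fat} is a version of
\cite[Lemma~5.1]{MS}. Choosing a common extension at random and applying
Chebyshev's inequality is an idea of \cite{Sh592}, see also
\cite[Lemma~4.5]{MS}. Part~2) of our Lemma~\ref{count} is the easy direction
of Kelley's criterion for measures in terms of intersection numbers
\cite{Ke}. We prove all that we need of this.

\smallskip

In Section~\ref{S1} we state the theorem, define the forcing, and reduce the
theorem to Lemma~\ref{main}. Section~\ref{S2} contains the counting lemma, and
Section~\ref{S3} completes the proof. In Section~\ref{S4} we recall where
models satisfying the premises come from.

\begin{notation}
Models are transitive and have the same ordinals. As in \cite{MS}, $q\geq p$
means that $q$ is stronger than $p$. A forcing is $\sigma$-linked if it is a
countable union of sets of pairwise compatible conditions. For the basic facts
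on finite support iterations see \cite{Ku}.

Reals are elements of $2^\omega$, and $+$ is coordinatewise addition
modulo~$2$. For $s\in2^{<\omega}$ let $[s]$ be the set of reals extending $s$,
and let $\Leb_s(K)=\Leb(K\cap[s])/\Leb([s])$, where $\Leb$ is Lebesgue
measure. By the density theorem, if $\Leb(K)>0$ then $\sup_s\Leb_s(K)=1$. The
closed subsets of $2^\omega$ form a Polish space $\mathcal K$, on which
measure, inclusion and intersection are Borel. Borel sets and functions are
reinterpreted in larger models by their codes.

Split $\omega$ into consecutive intervals $J_n$ with $|J_n|=n$, $n\geq1$. For a
real $c$ put
\[
N(c)=\{y\in2^\omega\mid y\uhr J_n=c\uhr J_n\text{ for infinitely many }n\}.
\]
This set is null, because $\sum_n2^{-n}<\infty$.
\end{notation}

\section{Changing the Uniformity of Measure}\label{S1}

\begin{theorem}\label{thm}
Suppose that
\begin{itemize}
\item[a)] $V_1\subseteq V_2$ are models of {\rm ZFC} and
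$({}^\omega V_1)^{V_2}\subseteq V_1$,
\item[b)] in $V_1$, $\lambda$ is a cardinal of uncountable cofinality, and
$\lambda\leq\mu$,
\item[c)] $C\in V_2$, $C\subseteq\mu$, and $C\not\subseteq B$ whenever
$B\in V_1$ and $|B|^{V_1}<\lambda$.
\end{itemize}
Then there is a forcing $P\in V_1$ such that
\begin{itemize}
\item[$\alpha$)] in $V_1$, $P$ is a finite support iteration of
$\sigma$-linked forcings,
\item[$\beta$)] $P$ is c.c.c.\ in $V_1$ and in $V_2$,
\end{itemize}
and such that for every $P$-generic $G$ over $V_2$
\begin{itemize}
\item[$\gamma$)] $({}^\omega V_1[G])^{V_2[G]}\subseteq V_1[G]$, and if
$V_1,V_2$ have the same cardinals, or the same cofinality function, then so do
$V_1[G],V_2[G]$,
\item[$\delta$)] $\unifN^{V_2[G]}\leq|C|^{V_2[G]}$,
\item[$\eps$)] $\unifN^{V_1[G]}\geq\lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
The conclusions are those of \cite[Theorem~2.1]{MS}, and the premises are
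weaker. That theorem has $\sup(C\setminus B)=\mu$ in place of
$C\not\subseteq B$. It also assumes $\cf^{V_1}(\mu)>\aleph_0$, $|C|<\lambda$,
and the existence of two auxiliary cardinals. As we assume nothing about
$\cf(\mu)$, the variant for $\cf(\mu)=\omega$, \cite[Theorem~6.1]{MS}, is
included as well.
\end{remark}

\pf We work in $V_1$ unless another model is named.

\begin{definition}\label{forcing}
1) For $\xi\leq\omega_1$ let $I_\xi$ be the disjoint union
\[
I_\xi=[\mu]^{<\lambda}\cup(\xi\times\mu\times\Z),
\]
and let $I=I_{\omega_1}$. The sets $B\in I_0=[\mu]^{<\lambda}$ are the
\emph{Cohen coordinates}. A triple $x=(\xi,i,m)$ is a \emph{random coordinate}
with \emph{level} $\xi$ and \emph{label} $i$. Its \emph{memory} is
\[
A_x=I_\xi\setminus\{B\in I_0\mid i\in B\}.
\]

2) Let $\Omega=(2^\omega)^I$ and $A\subseteq I$. A function $F$ from $\Omega$
to a Polish space is \emph{$A$-Borel} if $F(z)$ is a Borel function of
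$z\uhr E$ for some countable $E\subseteq A$. We define $A$-Borel subsets of
$\Omega$ likewise. All these functions and sets are coded in $V_1$.

3) Well-order $I$ so that every $I_\xi$ is an initial segment. Let $P$ be the
finite support iteration along $I$ of the following forcings $Q_x$, which add
reals $\tau=\langle\tau_x\mid x\in I\rangle$. For $B\in I_0$, $Q_B$ is Cohen
forcing $2^{<\omega}$ and $\tau_B$ is the Cohen real. For a random coordinate
$x$,
\[
Q_x=\{F(\tau)\mid F\colon\Omega\to\mathcal K\text{ is $A_x$-Borel and }
\Leb(F(\tau))>0\},
\]
smaller sets being stronger, and $\tau_x$ is the unique point common to all
members of the generic filter on $Q_x$.
\end{definition}

The definition of $Q_x$ uses only reals added before $x$. The forcing $Q_x$
contains every $[s]$, so $\tau_x$ is well defined by compactness and
genericity. Also, $Q_x$ contains every non-null intersection of finitely many
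of its members. Hence each set $\{K\in Q_x\mid\Leb_s(K)>1/2\}$ is linked, and
by the density theorem these sets cover $Q_x$. This proves $\alpha$).

From now on we keep only the conditions $p$ of the following form:
\begin{itemize}
\item $\dom(p)$ is a finite subset of $I$;
\item $p(B)\in2^{<\omega}$ for each Cohen coordinate $B\in\dom(p)$;
\item for each random $x\in\dom(p)$, $p(x)$ is an $A_x$-Borel function all of
whose values are non-null closed sets. It stands for the name $p(x)(\tau)$.
\end{itemize}
These conditions are dense, by induction on the last coordinate $x$ of a given
condition: strengthen the part before $x$ to decide the string or the function
$F$ used at $x$, apply the induction hypothesis to that part, and replace the
null values of $F$ by $2^\omega$.

Let $P_\xi$ consist of the conditions with domain contained in $I_\xi$. At
level $\xi$ only $P_\xi$-names occur. So $q\geq p$ means that
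$\dom(q)\supseteq\dom(p)$, that $q(B)\supseteq p(B)$ at the Cohen coordinates
of $p$, and that
\begin{equation}\label{order}
q\uhr I_\xi\Vdash_{P_\xi}q(x)(\tau)\subseteq p(x)(\tau)
\end{equation}
whenever $x\in\dom(p)$ has level $\xi$. Note that this description does not
involve the well-ordering within a level.

\begin{fact}\label{read}
1) For $p\in P$ let $\Omega_p$ be the $I$-Borel set of all $z\in\Omega$ such
that $p(B)\subseteq z_B$ and $z_x\in p(x)(z)$ for all Cohen coordinates $B$
and random coordinates $x$ in $\dom(p)$. It is forced that $p\in G$ iff
$\tau\in\Omega_p$.

2) Every name for a real, or for an $\omega$-sequence of closed sets, is forced
to equal $F(\tau)$ for some $I$-Borel function $F$.
\end{fact}

\pf 1) It suffices to see that $K\in Q_x$ is in the generic filter on $Q_x$ iff
$\tau_x\in K$. This holds because the conditions contained in $K$ or disjoint
from $K$ are dense. Indeed, given $K'\in Q_x$, either $K'\cap K$ is non-null,
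or $K'\cap[s]$ is non-null for some $[s]$ disjoint from $K$.

2) For each $n$ take a maximal antichain deciding the $n$th bit of the real. It
is countable by $\alpha$). Let $F(z)(n)=1$ iff $z\in\Omega_p$ for some $p$ in
this antichain that forces the bit to be $1$. Sequences of closed sets are
coded by reals in a Borel way. \done{\ref{read}}

Call $p$ \emph{$\eps$-fat} if for the random $x\in\dom(p)$ there are
$s_x\in2^{<\omega}$ and $\eps_x>0$ such that $\sum_x\eps_x<\eps$ and
\begin{equation}\label{big}
\Leb_{s_x}(p(x)(z))\geq1-\eps_x\quad\text{for all }z\in\Omega.
\end{equation}
By $\mathbf\Pi^1_1$-absoluteness, \eqref{big} remains true in generic
extensions.

\begin{lemma}\label{fat}
For every $\eps>0$ the $\eps$-fat conditions are dense.
\end{lemma}

\pf We find an $\eps$-fat extension of $p$ with the same last coordinate $x$,
by induction on $x$ and for all $\eps$ at once. If $p\in P_0$ there is nothing
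to do. Otherwise, by the density theorem, the part of $p$ before $x$ has an
extension $q$, with domain before $x$, that forces
$\Leb_s(p(x)(\tau))\geq1-\eps/2$ for some fixed $s$. By induction we may take
$q$ to be $\eps/2$-fat. Let $F(z)=p(x)(z)$ if $\Leb_s(p(x)(z))\geq1-\eps/2$,
and $F(z)=2^\omega$ otherwise. Then $q\cup\{(x,F)\}$ is as required.
\done{\ref{fat}}

\noindent\emph{Proof of $\beta$).} Let uncountably many conditions be given, in
either model. We may assume that they are $1/2$-fat. By the $\Delta$-system
lemma two of them, $p$ and $q$, have the same strings at their common Cohen
coordinates and the same $s_x$ at their common random coordinates. At the
latter, $p(x)(z)\cap q(x)(z)$ is non-null for all $z$. Taking these
intersections, and keeping the remaining entries of $p$ and $q$, we get a
common extension. \done{\beta)}

\noindent\emph{Proof of $\gamma$).} By $\beta$), $P$ preserves cardinals and
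cofinalities over both models. Let $f\in V_2[G]$ map $\omega$ into $V_1[G]$.
Its range is contained in a set in $V_1[G]$, which can be well-ordered there,
so we may assume that $f$ has ordinal values. In $V_2$ take a name for $f$ and,
for each $n$, a maximal antichain deciding $f(n)$. Consider the triples
$(n,p,\eta)$ such that $p$ is in the $n$th antichain and forces $f(n)=\eta$. By
$\beta$) they form a countable subset of $V_1$, which by a) belongs to $V_1$.
Hence $f\in V_1[G]$. \done{\gamma)}

\noindent\emph{Proof of $\delta$).} By a) and c), $C$ is uncountable in $V_2$,
hence in $V_2[G]$. So in $V_2[G]$ the set
\[
R=\{\tau_{(\xi,i,0)}\mid\xi<\omega_1,\ i\in C\}
\]
has size at most $|C|$. Suppose that it is null. Then there are closed sets
$H_k$, $k<\omega$, disjoint from $R$, whose union has measure one. By $\gamma$)
and Fact~\ref{read} there is in $V_1$ a countable $E\subseteq I$ such that each
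$H_k$ is the value at $\tau$ of an $E$-Borel function.

Since $\cf(\lambda)>\aleph_0$, the union of the sets $B\in E\cap I_0$ has size
less than $\lambda$ in $V_1$. By c) there is $i\in C$ outside this union.
Choose $\xi<\omega_1$ with $E\subseteq I_\xi$ and let $x=(\xi,i,0)$. Then
$E\subseteq A_x$. For every $K\in Q_x$ some $K\cap H_k$ is non-null and
therefore belongs to $Q_x$. By genericity $\tau_x$ lies in some $H_k$, although
$\tau_x\in R$. \done{\delta)}

The remaining item rests on the following lemma, which is proved in
Section~\ref{S3}.

\begin{lemma}\label{main}
Let $B\in I_0$ and
$D_B=(I_0\setminus\{B\})\cup(\omega_1\times B\times\Z)$. If
$F\colon\Omega\to2^\omega$ is $D_B$-Borel, then
$\Vdash_P F(\tau)\in N(\tau_B)$.
\end{lemma}

\noindent\emph{Proof of $\eps$).} In $V_1[G]$ let $X$ be a set of fewer than
$\lambda$ reals. Apply Fact~\ref{read} to the terms of a name for an
enumeration of $X$. This gives in $V_1$ a set $E\subseteq I$ with $|E|<\lambda$
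such that each member of $X$ is $F(\tau)$ for an $E$-Borel $F$. Let $Y$ be the
set of labels of the random coordinates in $E$. There are at least $\lambda$
sets of the form $Y\cup\{i\}$, $i<\mu$, and all are in $I_0$. So one of them,
say $B$, is not an element of $E$. Then $E\subseteq D_B$, and by
Lemma~\ref{main} the null set $N(\tau_B)$ contains $X$. \done{\eps)}

\section{About Finite Arrays of Large Sets}\label{S2}

Let $L$ and $T$ be finite non-empty sets. Call $S\subseteq L\times T$
\emph{$\rho$-small} if
\[
|\{k\in L\mid(k,t)\in S\}|\leq\rho\,|L|\quad\text{for every }t\in T.
\]
The union of a $\rho$-small and a $\rho'$-small set is $(\rho+\rho')$-small.
The intersection of an empty family is understood to be the whole space.

\begin{lemma}\label{count}
Let $\nu$ be a probability measure, $\eps>0$ and $|L|>|T|/\eps$. For
$(k,t)\in L\times T$ let $K_{k,t}$ be a set with $\nu(K_{k,t})\geq1-\eps$.

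1) There is a $2\eps$-small $S$ such that for each $k\in L$
\[
\nu\Bigl(\bigcap\{K_{k,t}\mid t\in T,\ (k,t)\notin S\}\Bigr)>0.
\]

2) If $K_{k,t}$ does not depend on $t$, there is a $2\eps$-small $S$ such that
\[
\nu\Bigl(\bigcap\{K_{k,t}\mid(k,t)\in(L\times T)\setminus S\}\Bigr)>0.
\]
\end{lemma}

\pf 1) Choose points $y_k$, $k\in L$, independently with distribution $\nu$,
and let $\mathbf S=\{(k,t)\mid y_k\notin K_{k,t}\}$. For fixed $t$, the number
of $k$ with $(k,t)\in\mathbf S$ is a sum of independent indicators, with mean
and variance at most $\eps|L|$. By Chebyshev's inequality it exceeds $2\eps|L|$
with probability at most $1/(\eps|L|)<1/|T|$. So $\mathbf S$ is $2\eps$-small
with positive probability. As $\mathbf S$ has finitely many possible values,
there is a $2\eps$-small $S$ such that the event $\mathbf S=S$ has positive
probability. On this event each $y_k$ lies in the intersection belonging to
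$k$.

2) Choose a single point $y$ and let
$\mathbf S=\{(k,t)\mid y\notin K_{k,t}\}$. The number of $k$ with
$(k,t)\in\mathbf S$ is now the same for all $t$, and its mean is at most
$\eps|L|$. By Markov's inequality $\mathbf S$ is $2\eps$-small with probability
at least $1/2$. Finish as in 1). \done{\ref{count}}

\section{The Last Part of the Proof: Copying a Condition}\label{S3}

Fix $B\in I_0$. We shall flip finitely many bits of $\tau_B$ and shift the
random coordinates whose labels are outside $B$.

\begin{definition}\label{shift}
Let $k\in\Z$, and let $t\in2^\omega$ be eventually zero.

1) The permutation $\pi_k$ of $I$ sends $(\xi,i,m)$ to $(\xi,i,m+k)$ if
$i\notin B$, and fixes all other coordinates.

2) The bijection $h_{k,t}\colon\Omega\to\Omega$ is given by
\[
h_{k,t}(z)_B=z_B+t,\qquad h_{k,t}(z)_x=z_{\pi_k(x)}\quad\text{for }x\neq B.
\]

3) For $p\in P$, the condition $p^{k,t}$ has domain $\pi_k[\dom(p)]$. For
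random $x\in\dom(p)$ we put
\[
p^{k,t}(\pi_k(x))=p(x)\circ h_{k,t}.
\]
The Cohen entries are those of $p$, except that $p(B)$, if defined, is replaced
by $p(B)+t\uhr\dom(p(B))$.
\end{definition}

Since $\pi_k[A_x]=A_x=A_{\pi_k(x)}$, this is indeed a condition. By the
definitions,
\begin{equation}\label{sets}
z\in\Omega_{p^{k,t}}\iff h_{k,t}(z)\in\Omega_p.
\end{equation}

\begin{fact}\label{aut}
For $\xi\leq\omega_1$ the map $p\mapsto p^{k,t}$ is an automorphism of
$P_\xi$. For $p\in P_\xi$ and every $I_\xi$-Borel set $W$,
\begin{equation}\label{sym}
p\Vdash\tau\in W\iff p^{k,t}\Vdash h_{k,t}(\tau)\in W.
\end{equation}
\end{fact}

\pf The map is a bijection of $P_\xi$, with inverse $p\mapsto p^{-k,t}$.
Suppose that it is an automorphism of $P_\xi$. If $G$ is $P_\xi$-generic, then
so is $\{p\mid p^{k,t}\in G\}$. By \eqref{sets} and Fact~\ref{read}, the
generic reals of the latter filter come from those of $G$ by applying
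$h_{k,t}$. This gives \eqref{sym} for $\xi$.

It remains to see, by induction on $\xi$, that the order is preserved in both
directions. For $\xi=0$ and at limits this is clear. For $\xi+1$ it follows
from \eqref{order} and from \eqref{sym} for $\xi$, applied to the sets
$W=\{z\mid q(x)(z)\subseteq p(x)(z)\}$ with $x$ of level $\xi$.
\done{\ref{aut}}

\noindent\emph{Proof of Lemma~\ref{main}.} Suppose that the lemma fails for $B$
and $F$. Then there are $p$ and $n_0$ such that
\[
p\Vdash\forall n\geq n_0\ \ F(\tau)\uhr J_n\neq\tau_B\uhr J_n.
\]
We may assume that $B\in\dom(p)$ and that $p$ is $1/2$-fat, with witnesses
$s_x,\eps_x$ for $x\in u$, where $u$ is the set of random coordinates of $p$.

Fix one $n\geq n_0$ such that $J_n$ is disjoint from $\dom(p(B))$. Let $T$ be
the finite set of reals that vanish outside $J_n$. Choose a finite non-empty
$L\subseteq\Z$ with $|L|>|T|/\eps_x$ for all $x\in u$. Take its members so far
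apart that
\begin{equation}\label{apart}
(k,x)\mapsto\pi_k(x)\text{ is injective on }
L\times\{x\in u\mid\text{the label of $x$ is not in }B\}.
\end{equation}

Consider the conditions $p^{k,t}$ for $(k,t)\in L\times T$. By the choice of
$n$ they all have the Cohen part $p\uhr I_0$. The map $h_{k,t}$ does not change
the coordinates in $D_B$, so $F\circ h_{k,t}=F$. Thus \eqref{sym} yields
\begin{equation}\label{omit}
p^{k,t}\Vdash(F(\tau)+\tau_B)\uhr J_n\neq t\uhr J_n.
\end{equation}

\begin{explanation}
Arrange the copies in rows $k$ and columns $t$. By \eqref{omit}, no condition
extends a copy from every column. We shall construct such a condition by going
up the levels and discarding a few copies from each column. At a coordinate
with label in $B$ all rows have to be reconciled, but the entries do not depend
on $t$. At a coordinate with label outside $B$ the entries may depend on $t$,
but the shifts have separated the rows. These are the two cases of
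Lemma~\ref{count}.
\end{explanation}

\begin{claim}\label{amalg}
For $\xi\leq\omega_1$ let $\rho_\xi=2\sum\{\eps_x\mid x\in u\cap I_\xi\}$.
There are $q\in P_\xi$ and a $\rho_\xi$-small $S\subseteq L\times T$ such that
$q\geq p^{k,t}\uhr I_\xi$ for all $(k,t)\in(L\times T)\setminus S$.
\end{claim}

\pf For $\xi=0$ take $q=p\uhr I_0$ and $S=\emptyset$. Only finitely many levels
meet $u$, and nothing has to be changed at the other levels or at limits. So
let $q$ and $S$ be given for $\xi$. We pass to $\xi+1$.

For $x\in u$ of level $\xi$ consider, in the extension by $P_\xi$, the sets
\[
K^x_{k,t}=p^{k,t}(\pi_k(x))(\tau)=p(x)(h_{k,t}(\tau)).
\]
By \eqref{big} they satisfy the premise of Lemma~\ref{count} with
$\nu=\Leb_{s_x}$ and $\eps=\eps_x$.

\smallskip
\emph{Case 1: The label of $x$ is not in $B$.} Take a $2\eps_x$-small $S_x$ as
in part 1) of Lemma~\ref{count}. By \eqref{apart}, for each $k$ the only
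entries of our copies at the coordinate $\pi_k(x)$ are the sets $K^x_{k,t}$,
$t\in T$.

\smallskip
\emph{Case 2: The label of $x$ is in $B$.} Then $\pi_k(x)=x$ for all $k$, and
the entries of our copies at $x$ are the sets $K^x_{k,t}$,
$(k,t)\in L\times T$. Since $B\notin A_x$, the function $p(x)$ does not depend
on the coordinate $B$. So $K^x_{k,t}$ does not depend on $t$. Take a
$2\eps_x$-small $S_x$ as in part 2) of Lemma~\ref{count}.

\smallskip
The finitely many $S_x$ are subsets of the finite set $L\times T$. Strengthen
$q$ in $P_\xi$ to decide all of them, and let $S'=S\cup\bigcup_xS_x$. This set
is $\rho_{\xi+1}$-small. For each coordinate $w$ of level $\xi$ that occurs in
one of the copies, put
\[
H_w(z)=\bigcap\{p^{k,t}(w)(z)\mid(k,t)\in(L\times T)\setminus S',\
w\in\dom(p^{k,t})\}.
\]
The function $H_w$ is $A_w$-Borel, and in both cases $q$ forces that
$H_w(\tau)$ is non-null. Replace the null values of each $H_w$ by $2^\omega$,
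and add the resulting function to $q$ as its entry at $w$. By \eqref{order} we
obtain a condition in $P_{\xi+1}$ that extends $p^{k,t}\uhr I_{\xi+1}$ for all
$(k,t)\notin S'$. \done{\ref{amalg}}

Take $q$ and $S$ as in the claim for $\xi=\omega_1$. As $p$ is $1/2$-fat,
$\rho_{\omega_1}<1$. So for every $t\in T$ there is $k\in L$ with
$(k,t)\notin S$, and hence with $q\geq p^{k,t}$. By \eqref{omit}, $q$ forces
that $(F(\tau)+\tau_B)\uhr J_n$ differs from every function from $J_n$ to $2$.
This is absurd. \done{\ref{main},\,\ref{thm}}

\section{Where the Premises Come From}\label{S4}

Nothing in this section was used above. Suppose that $\theta\geq\omega_1$ is
regular and that $\kappa>\theta$ is measurable of Mitchell order
$\kappa^{++}+\theta$. Starting from a model of Gitik \cite{Gi}, Mildenberger
and Shelah \cite[Theorems~7.1 and~7.2]{MS} obtain $V_1\subseteq V_2$ with the
following properties. The two models have the same cofinality function and the
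same $\omega$-sequences, $\kappa$ is a cardinal of cofinality $\theta$ in both,
and some $C\subseteq\kappa$ of size $\theta$ in $V_2$ is not covered by any set
of size less than $\kappa$ in $V_1$.

For such a pair, Theorem~\ref{thm} with $\lambda=\mu=\kappa$ gives
\[
\unifN^{V_2[G]}\leq\theta<\kappa\leq\unifN^{V_1[G]},
\]
while $V_1[G]$ and $V_2[G]$ have the same $\omega$-sequences and the same
cofinalities.

\end{document}
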